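\documentclass[abstract=no]{scrartcl}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}
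\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Monomial maps without smooth stable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the singularities of the varieties on which a monomial map is algebraically stable. By a theorem of Jonsson and Wulcan, a monomial map with distinct positive eigenvalues is stable on a projective toric variety with quotient singularities. We show that in every dimension at least three this toric variety cannot always be chosen smooth, even for birational maps, and that the index of its singularities cannot be bounded. Moreover, in every dimension at least nine we construct birational maps which are stable on a toric variety with quotient singularities but on no smooth projective variety, toric or not. Both results follow from a description of the action of the map on the boundary divisors through the center of its eigenvaluation.
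\end{abstract}

\section{Introduction}

A basic problem in algebraic dynamics is to compute the degrees of the iterates of a dominant rational map $f\colon X\dashrightarrow X$. This reduces to linear algebra if $f$ is \emph{algebraically stable}, i.e.~if $(f^j)^*=(f^*)^j$ on the Picard group for all $j\geq 1$, a notion which goes back to J.~E.~Forn{\ae}ss and N.~Sibony \cite{FS}. One therefore tries to make a given map stable by a birational change of the variety. J.~Diller and C.~Favre showed in \cite{DF} that a birational map of a surface becomes stable on a suitable smooth surface. For other maps this can fail. The first counterexamples were monomial maps with non-real leading eigenvalues (\cite{Fa,HP}), and further ones are given by maps with transcendental dynamical degree (\cite{BDJ}). On the positive side there is the following theorem of M.~Jonsson and E.~Wulcan \cite{JW} (see also \cite{Lin,LW}).

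\begin{theorem}\label{thm:JW}
Let $A$ be an integer matrix whose eigenvalues are real, positive and distinct. Then the monomial map $f_A$ is stable on a projective toric variety with quotient singularities, and its sufficiently high iterates are stable on a smooth projective toric variety.
\end{theorem}

This leaves open whether $f_A$ itself is stable on a smooth toric variety. One cannot simply resolve the singularities, since blowing up may destroy stability. The article \cite{JW} contains two-dimensional examples in which a given fan has no smooth stabilizing refinement. However, under the hypothesis of Theorem \ref{thm:JW} some smooth toric model always exists in dimension two (Remark \ref{rem:two}). A second and more general question is whether the singularities are an artifact of the toric setting: if a map is stable on a variety with quotient singularities, is it stable on some smooth projective variety? To the best of our knowledge, neither question had been answered.

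In this article we answer both questions in the negative. The idea is to compare an arbitrary model with all toric models at once, by viewing divisors as $b$-divisors, i.e.~as functions of valuations. Along the orbit of a boundary divisor these functions eventually become linear forms on the lattice of one-parameter subgroups. This allows us to determine the spectrum of a certain non-negative matrix without knowing the model.

The article is organized as follows. In Section \ref{sec:notation} we fix notation. A \emph{model} is a normal $\Q$-factorial projective variety $X$ birational to the torus $\T=(\C^*)^n$. Its \emph{index} is the least positive integer $\rho$ such that $\rho D$ is Cartier for all Weil divisors $D$, and its \emph{boundary components} are the zeros and poles of the coordinates of $\T$. In Section \ref{sec:stable} we find a regular fixed point on every stable model. In Section \ref{sec:matrix} we attach to this point a non-negative matrix whose non-zero eigenvalues are those of $A$. We call $A$ a \emph{Perron matrix} if its characteristic polynomial is irreducible over $\Q$ and has a positive root which exceeds the other roots in absolute value. We obtain the following restrictions.

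\begin{theorem}\label{thm:A}
Let $A$ be a Perron matrix of size $n\geq 2$.
\begin{enumerate}
\item The map $f_A$ is stable on a smooth toric model if and only if $A$ is conjugate under $\GL_n(\Z)$ to a matrix with non-negative entries.
\item If $f_A$ is stable on some model, then $\tr A^j\geq 0$ for all $j\geq 1$.
\item If $f_A$ is stable on some smooth model, then for all $j\geq1$ we have
\[
\sum_{d\mid j}\mu(j/d)\tr A^d\geq 0,
\]
where $\mu$ is the M\"obius function.
\end{enumerate}
\end{theorem}

For totally positive eigenvalues the obstruction is of a different, arithmetic nature: it comes from the fact that the norm is bounded away from zero on the non-zero elements of a fractional ideal. In Section \ref{sec:positive} we use this to answer the first question.

\begin{theorem}\label{thm:B}
Let $n\geq 3$ and $k\geq 1$. There is a matrix $A\in\SL_n(\Z)$ with distinct positive eigenvalues such that none of the birational maps $f_A,f_A^2,\dotsc,f_A^k$ is stable on a model of index at most $k$ which has at most $n$ boundary components through each point.

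In particular, $f_A$ is not stable on any smooth projective toric variety, nor on any smooth projective compactification of $\T$ with normal crossing boundary.
\end{theorem}

Thus neither the singularities nor the iterate in Theorem \ref{thm:JW} can be bounded in terms of the dimension. Finally, in Section \ref{sec:nosmooth} we answer the second question.

\begin{theorem}\label{thm:C}
For every $n\geq 9$ there is a birational monomial map of $\PP^n$ which is stable on a projective toric variety with quotient singularities, but which is not birationally conjugate to a stable map of any smooth projective variety. For $n=9$ one can take
\[
(x_1,\dotsc,x_9)\longmapsto\left(x_2,\dotsc,x_9,\;x_1x_2^{14}x_7^4x_8^{-4}x_9^3\right).
\]
\end{theorem}

The maps in Theorem \ref{thm:C} have non-real eigenvalues. We do not decide whether the maps in Theorem \ref{thm:B} can be stable on a smooth non-toric model with more than $n$ boundary components through a point (Question \ref{q:open}).

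\section{Notation and basic facts}\label{sec:notation}

We work over $\C$. Let $N$ be a lattice of rank $n\geq2$ with dual lattice $M$, let $\T=\Spec\C[M]$, and let $K$ be the function field of $\T$. We write $\chi^m$ for the character given by $m\in M$. An endomorphism $A$ of $N$ with $\det A\neq0$ defines the \emph{monomial map} $f=f_A\colon\T\to\T$ by
\[
f^*\chi^m=\chi^{A^\vee m},
\]
where $A^\vee$ is the transpose of $A$. This map is finite and \'etale, and it is an isomorphism if $\det A=\pm1$. We denote the characteristic polynomial of $A$ by $P_A$.

A \emph{valuation} is a real valuation of $K$ which is trivial on $\C$. To a valuation $\nu$ we attach the vector $\trop(\nu)\in N_\R$ and the valuation $f_*\nu$ given by
\[
\langle m,\trop(\nu)\rangle=\nu(\chi^m),\qquad (f_*\nu)(g)=\nu(f^*g).
\]
We have $\trop(f_*\nu)=A\trop(\nu)$.

A \emph{model} is a normal $\Q$-factorial projective variety $X$ together with an identification of its function field with $K$. Since $X$ is rational, its class group is finitely generated, so its index is finite. A smooth model has index $1$. The toric models correspond to the projective simplicial fans in $N_\R$, and they have quotient singularities. We refer to \cite{CLS} for toric geometry.

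Every valuation $\nu$ has a center on $X$. If $D$ is a $\Q$-divisor on $X$ and $g$ is a local equation at this center of a Cartier multiple $\ell D$, we set $\nu(D)\coloneqq\nu(g)/\ell$. The function $\nu\mapsto\nu(D)$ is the Cartier $b$-divisor determined by $D$. If $D$ is effective, then $\nu(D)\geq0$, with strict inequality exactly when the center of $\nu$ lies in the support of $D$. The \emph{pull-back} of $D$ is
\begin{equation}\label{eq:pullback}
f^*D\coloneqq\sum_F(f_*\ord_F)(D)\,F,
\end{equation}
where $F$ runs over the prime divisors of $X$. This operation preserves effectivity and satisfies $f^*\dv(g)=\dv(f^*g)$. Hence it acts on $\Pic(X)_\Q$. We say that $f$ is \emph{stable on $X$} if $(f^j)^*=(f^*)^j$ on $\Pic(X)_\Q$ for all $j\geq1$.

For a prime divisor $E$ of $X$ we put
\[
w_E\coloneqq\trop(\ord_E)\in N.
\]
The \emph{boundary components} of $X$ are the prime divisors with $w_E\neq0$. They form a finite non-empty set, and
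\begin{equation}\label{eq:div}
\dv(\chi^m)=\sum_E\langle m,w_E\rangle E.
\end{equation}
On a toric model they are the torus invariant prime divisors, and at most $n$ of them pass through any point.

Let $A$ be a Perron matrix with largest eigenvalue $\lambda$. Since $|\det A|\geq1$, we have $\lambda>1$. We fix eigenvectors $e\in N_\R$ of $A$ and $e^*\in M_\R$ of $A^\vee$ for $\lambda$ such that $\langle e^*,e\rangle=1$. Then
\begin{equation}\label{eq:limit}
\lim_{j\to\infty}\lambda^{-j}A^jw=\langle e^*,w\rangle\,e\qquad\text{for all }w\in N_\R.
\end{equation}
The kernel of $e^*$ in $N_\Q$ and the kernel of $e$ in $M_\Q$ are proper invariant subspaces. As $P_A$ is irreducible, both are zero.

We will use two classical results. The first is the Perron--Frobenius theorem (see \cite[Chapter~1]{Se}). The spectral radius of an irreducible non-negative square matrix is a simple eigenvalue, with positive left and right eigenvectors. If the matrix is \emph{primitive}, i.e.~if some power has only positive entries, then the other eigenvalues have strictly smaller absolute value. The second is Izumi's theorem (see \cite{Re}). If a divisorial valuation $\nu$ has center $Z$ on a smooth variety, then there is a constant $C$ such that $\nu(h)\leq C\mult_Z(h)$ for all non-zero $h$ in the local ring at $Z$.

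\section{Stable models and the eigenvaluation}\label{sec:stable}

In this section we show that a Perron matrix gives a regular fixed point on every stable model. We first recall how stable models are constructed from invariant cones (compare \cite{JW,Lin}).

\begin{lemma}\label{lem:orthant}
Suppose that $A$ has non-negative entries in some basis of $N_\Q$. Then $f$ is stable on a toric model. If the basis is a basis of $N$, this model can be taken to be $(\PP^1)^n$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the cone spanned by the basis, and let $X$ be given by the fan of the $2^n$ orthants. This is the normal fan of a parallelepiped, so $X$ is a toric model. For a basis of $N$ it is $(\PP^1)^n$.

Let $D$ be a toric $\Q$-divisor. There is a function $\psi_D$ on $N_\R$, linear on each orthant, with $\nu(D)=\psi_D(\trop\nu)$ for all $\nu$. By \eqref{eq:pullback}, the divisor $f^*D$ is toric, and $\psi_{f^*D}$ agrees with $\psi_D\circ A$ on the rays of the fan. Since $A\sigma\subseteq\sigma$, both functions are linear on $\sigma$ and on $-\sigma$, so they agree on these cones. By induction, the function of $(f^*)^jD$ equals $\psi_D\circ A^j$ on $\sigma\cup(-\sigma)$. This set contains all rays, and hence $(f^*)^jD=(f^j)^*D$. The lemma follows because toric divisors span $\Pic(X)_\Q$.
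\end{proof}

The next lemma is one half of the stability criterion of \cite{FS}. We include a proof because our models are singular.

\begin{lemma}\label{lem:FS}
Suppose that $f$ is stable on $X$. Let $F$ be a prime divisor of $X$ and let $j\geq1$. Then $f$ is regular at the generic point of the center of $f^j_*\ord_F$.
\end{lemma}

\begin{proof}
Fix a projective embedding of $X$. For a hyperplane section $H$, consider
\[
G\coloneqq(f^j)^*(f^*H)-(f^{j+1})^*H.
\]
The right hand side vanishes when $H$ is replaced by a principal divisor, so $G$ does not depend on the hyperplane. Put $\nu=f^j_*\ord_F$ and choose $H$ not containing the center of $f_*\nu$. Then the coefficient of $F$ in $G$ is $\nu(f^*H)\geq0$. As $F$ was arbitrary, $G$ is effective. By stability, its class in $\Pic(X)_\Q$ vanishes. Hence $G=0$, and the center of $\nu$ does not lie in the support of $f^*H$.

If $g$ is a non-zero regular function on the affine variety $X\setminus H$, then $\dv(g)+\ell H\geq0$ for some $\ell$, and thus $\dv(f^*g)+\ell f^*H\geq0$. By normality, $f^*g$ is regular outside the support of $f^*H$. Therefore $f$ is regular there.
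\end{proof}

For the rest of this section, $A$ is a Perron matrix.

\begin{Def}
For a non-zero Laurent polynomial $g$, let $m_\pm(g)\in M$ be the exponent occurring in $g$ which minimizes $\langle\,\cdot\,,\pm e\rangle$. It is unique because $e$ is injective on $M$. We extend $m_\pm$ to homomorphisms $K^*\to M$ and define valuations $v_+$ and $v_-$ by
\[
v_\pm(g)\coloneqq\langle m_\pm(g),\pm e\rangle .
\]
\end{Def}

We have $m_\pm(f^*g)=A^\vee m_\pm(g)$, and hence $f_*v_\pm=\lambda v_\pm$. Thus $v_+$ and $v_-$ are eigenvaluations in the sense of C.~Favre and M.~Jonsson \cite{FJ}. Their residue field is $\C$, so their centers $p_+$ and $p_-$ on a model $X$ are closed points.

\begin{lemma}\label{lem:linear}
Let $E$ be a boundary component of $X$ and let $\epsilon\in\{+,-\}$ be the sign of the non-zero number $\langle e^*,w_E\rangle$.
\begin{enumerate}
\item For every $g\in K^*$ and all sufficiently large $j$, we have
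\[
(f^j_*\ord_E)(g)=\langle m_\epsilon(g),A^jw_E\rangle .
\]
In particular, $\lambda^{-j}(f^j_*\ord_E)(g)$ tends to $|\langle e^*,w_E\rangle|\,v_\epsilon(g)$.
\item For all sufficiently large $j$, the center of $f^j_*\ord_E$ is $p_\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $g$ is a Laurent polynomial. The valuation $f^j_*\ord_E$ takes the value $\langle m,A^jw_E\rangle$ on $\chi^m$. By \eqref{eq:limit}, for large $j$ the term of $g$ with exponent $m_\epsilon(g)$ has strictly smaller value than all the other terms. This gives the formula, and the limit follows from \eqref{eq:limit}.

For (2), choose an affine neighborhood of $p_\epsilon$ and non-zero generators $g_1,\dotsc,g_s$ of its coordinate ring which vanish at $p_\epsilon$. Then $v_\epsilon(g_i)>0$. By (1), for large $j$ the valuation $f^j_*\ord_E$ is positive on every $g_i$, so its center is $p_\epsilon$.
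\end{proof}

\begin{prop}\label{prop:fixed}
If $f$ is stable on $X$, then $f$ is regular at $p_+$ and $f(p_+)=p_+$.
\end{prop}

\begin{proof}
By \eqref{eq:div}, the divisor $\sum_E\langle e^*,w_E\rangle E$ is a real linear combination of principal divisors, so it has degree zero. It is non-zero, and hence some boundary component satisfies $\langle e^*,w_E\rangle>0$. Lemma \ref{lem:linear}(2) and Lemma \ref{lem:FS} show that $f$ is regular at $p_+$. The point $f(p_+)$ is the center of $f_*v_+=\lambda v_+$, which is $p_+$.
\end{proof}

\section{The boundary matrix}\label{sec:matrix}

In this section we describe the action of $f$ on the boundary components through the fixed point, and we prove Theorem \ref{thm:A}. Let $A$ be a Perron matrix and let $X$ be a model of index $\rho$ on which $f$ is stable. We write $p=p_+$. By Proposition \ref{prop:fixed}, the map $f^*$ is a local endomorphism of $\OO_{X,p}$. All divisors in this section are considered on $\Spec\OO_{X,p}$, where pull-back commutes with iteration.

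\begin{Def}
Let $\DD$ be the set of boundary components through $p$ and let $r=\#\DD$. The \emph{boundary matrix} $B=(B_{EF})_{E,F\in\DD}$ is given by
\[
B_{EF}\coloneqq(f_*\ord_F)(E)\in\rho^{-1}\Z_{\geq0}.
\]
For $E\in\DD$ we choose a local equation $g_E$ of $\rho E$ at $p$ and put
\[
m_E\coloneqq\rho^{-1}m_+(g_E)\in\rho^{-1}M.
\]
We let $W\colon\Q^\DD\to N_\Q$ be the linear map with columns $w_E$, and we let $V\colon N_\Q\to\Q^\DD$ be the linear map with rows $m_E$.
\end{Def}

Note that $m_+$ vanishes on the units of $\OO_{X,p}$, because $v_+$ does. Hence $m_E$ does not depend on the choice of $g_E$. It is non-zero, since $v_+(g_E)>0$.

\begin{theorem}\label{thm:matrix}
The matrix $B$ is primitive, its characteristic polynomial is $x^{r-n}P_A(x)$, and
\begin{equation}\label{eq:intertwine}
WB=AW,\qquad BV=VA,\qquad WV=\mathrm{id}.
\end{equation}
\end{theorem}

\begin{proof}
We divide the proof into four steps. For $E\in\DD$, let $\epsilon(E)$ be the sign of $\langle e^*,w_E\rangle$.

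\emph{Step 1. For $E\in\DD$ and a non-zero $g$ in the maximal ideal of $\OO_{X,p}$, we have}
\begin{equation}\label{eq:infty}
\lim_{j\to\infty}(f^j_*\ord_E)(g)=+\infty .
\end{equation}
Indeed, $f^j_*\ord_E$ is non-negative on $\OO_{X,p}$, so its center contains $p$. By Lemma \ref{lem:linear}(2) this forces $p_{\epsilon(E)}=p$. Hence $v_{\epsilon(E)}(g)>0$, and \eqref{eq:infty} follows from Lemma \ref{lem:linear}(1).

\emph{Step 2. For $E\in\DD$ we have}
\begin{equation}\label{eq:closed}
f^*E=\sum_{F\in\DD}B_{EF}F .
\end{equation}
We have to show that $c\coloneqq(f_*\ord_F)(E)$ vanishes for every prime divisor $F$ through $p$ with $w_F=0$. Suppose that $c>0$, and take $g$ as in Step 1. The divisor of $(f^j)^*g$ is effective and contains $E$ with multiplicity $(f^j_*\ord_E)(g)$. Evaluating $f_*\ord_F$ on this divisor gives
\begin{equation}\label{eq:grow}
(f^{j+1}_*\ord_F)(g)\geq c\,(f^j_*\ord_E)(g)\longrightarrow+\infty .
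\end{equation}
On the other hand, $w_F=0$ implies that $\ord_F$ is non-negative on $\C[M]$, so it has a center $Z$ on $\T$. Write $g=h/h'$ with $h,h'\in\C[M]$. By Izumi's theorem, and since $f$ is \'etale on $\T$, there is a constant $C$ such that for all $j$
\[
(f^j_*\ord_F)(g)\leq\ord_F\bigl((f^j)^*h\bigr)\leq C\mult_Z\bigl((f^j)^*h\bigr)\leq C\max_{t\in\T}\mult_t(h).
\]
This contradicts \eqref{eq:grow}.

\emph{Step 3. The identities \eqref{eq:intertwine} hold.}
Evaluating $f_*\ord_F$ on \eqref{eq:div} gives
\[
Aw_F=\sum_{E\in\DD}B_{EF}w_E\qquad\text{for }F\in\DD,
\]
which is the first identity. Since $m_+$ vanishes on units, it induces a linear map $\gamma$ from $\Q$-divisors on $\Spec\OO_{X,p}$ to $M_\Q$ such that $\gamma(\dv g)=m_+(g)$. It satisfies $\gamma(E)=m_E$ and $\gamma(f^*D)=A^\vee\gamma(D)$. Applying $\gamma$ to \eqref{eq:closed} and to \eqref{eq:div}, we get
\[
A^\vee m_E=\sum_{F\in\DD}B_{EF}m_F,\qquad m=\sum_{E\in\DD}\langle m,w_E\rangle m_E .
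\]
These are the other two identities. In particular, $r\geq n$.

\emph{Step 4. The spectrum of $B$.}
By \eqref{eq:closed} and Lemma \ref{lem:linear}(1), for large $j$ we have
\[
(B^j)_{EF}=\rho^{-1}(f^j_*\ord_F)(g_E)=\rho^{-1}\langle m_{\epsilon(F)}(g_E),A^jw_F\rangle .
\]
These numbers are positive for large $j$ by \eqref{eq:infty}, so $B$ is primitive. The same formula and the Cayley--Hamilton theorem give $B^jP_A(B)=0$ for large $j$. As $B$ is rational and $P_A$ is irreducible, the characteristic polynomial of $B$ has the form $x^aP_A(x)^s$. We have $s\geq1$, because $B$ is not nilpotent. Hence the spectral radius of $B$ is $\lambda$. It is a simple eigenvalue by the Perron--Frobenius theorem, so $s=1$.
\end{proof}

\begin{cor}\label{cor:criterion}
For a Perron matrix $A$ the following are equivalent.
\begin{enumerate}
\item The map $f_A$ is stable on a smooth toric model.
\item The map $f_A$ is stable on a smooth model with at most $n$ boundary components through each point.
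\item The matrix $A$ has non-negative entries in some basis of $N$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Lemma \ref{lem:orthant}. Under (2) we have $r=n$ and $\rho=1$. Then $W$ and $V$ are mutually inverse integer matrices, and $W^{-1}AW=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) is contained in Corollary \ref{cor:criterion}. By Theorem \ref{thm:matrix} we have $\tr A^j=\tr B^j\geq0$ for all $j\geq1$, which is part (2). If $X$ is smooth, then $B$ has integer entries, so it is the adjacency matrix of a finite directed graph. The number of based closed paths of length $j$ in this graph is $\tr B^j$. By M\"obius inversion, the sum in part (3) counts those paths which are not repetitions of a shorter one.
\end{proof}

\begin{rem}
The inequalities in Theorem \ref{thm:A} are the classical trace conditions on the non-zero spectrum of a non-negative matrix, see \cite{Lind,BH}. For toric models, the link between stability and invariant simplicial cones is due to \cite{JW,Lin}. The content of Theorem \ref{thm:matrix} is that an arbitrary model contributes no further non-zero eigenvalues.
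\end{rem}

\begin{exa}
Consider Lind's polynomial $x^3+3x^2-15x-46$ from \cite{Lind}. It is irreducible and has one root in each of the intervals $(3.8,4)$, $(-3.8,-3.5)$ and $(-3.5,-3)$. Its companion matrix $A$ is therefore a Perron matrix with $\tr A=-3$. Hence $f_A$ is not stable on any model, although its eigenvalues are real with distinct absolute values.
\end{exa}

\section{Maps with positive eigenvalues}\label{sec:positive}

In this section we prove Theorem \ref{thm:B}. We keep the lattice and the eigenlines fixed, and we let the ratio of the two largest eigenvalues tend to $1$. The boundary matrix then becomes almost reducible, and this produces algebraic numbers of bounded denominator and arbitrarily small norm. A different use of nearly dominant eigenvalues, in the non-real cubic case, was made by M.~Yazdi \cite{Ya} to bound the size of non-negative integer matrices from below.

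Let $L$ be a totally real number field of degree $n\geq3$, with embeddings $\tau_1,\dotsc,\tau_n$ and discriminant $d_L$. We take $N$ to be the ring of integers of $L$. The trace pairing identifies $M$ with the inverse different. This is a fractional ideal of norm $1/|d_L|$, so
\begin{equation}\label{eq:norm}
\prod_{j=1}^n|\tau_j(\alpha)|\geq\frac{1}{\rho^{n}|d_L|}\qquad\text{for all }0\neq\alpha\in\rho^{-1}M .
\end{equation}
For $\theta\in N$, let $A_\theta$ be multiplication by $\theta$. Under the identification $N_\R\simeq\R^n$ given by the embeddings, it is diagonal with eigenvalues $\tau_j(\theta)$.

\begin{Def}
Let $1>\kappa_3>\dotsb>\kappa_n\geq0$. A sequence $(\theta_i)$ of totally positive elements of $N$ is \emph{degenerating of type $(\kappa_3,\dotsc,\kappa_n)$} if $\tau_1(\theta_i)>\dotsb>\tau_n(\theta_i)$ for all $i$ and
\[
\lim_{i\to\infty}\frac{1}{\tau_1(\theta_i)}\bigl(\tau_1(\theta_i),\dotsc,\tau_n(\theta_i)\bigr)=(1,1,\kappa_3,\dotsc,\kappa_n).
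\]
\end{Def}

Each term of such a sequence has $n$ distinct conjugates, so the $A_{\theta_i}$ are Perron matrices.

\subsection*{The arithmetic obstruction}

\begin{prop}\label{prop:degenerate}
Let $(\theta_i)$ be a degenerating sequence, and let $k\geq1$ and $R\geq n$ be integers. If $\kappa_n=0$, assume that $R=n$. Then, for all sufficiently large $i$, the monomial map given by $A_{\theta_i}$ is not stable on any model of index at most $k$ with at most $R$ boundary components through each point.
\end{prop}

\begin{proof}
Suppose that such models exist for infinitely many $i$, and let $B_i$ be their boundary matrices. After passing to a subsequence, the index $\rho$ and the size $r\leq R$ are constant. We number the components through the fixed point by $E=1,\dotsc,r$.

By Theorem \ref{thm:matrix}, each $\tau_j(\theta_i)$ is a simple eigenvalue of $B_i$. Let $Q_{i,j}$ be the corresponding spectral projector, and let $\Pi_j$ be the projection of $N_\R\simeq\R^n$ to the $j$-th coordinate axis. By \eqref{eq:intertwine} we have $Q_{i,j}=V\Pi_jW$, where $V$ and $W$ belong to the $i$-th model. Its diagonal entries are therefore
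\begin{equation}\label{eq:diag}
(Q_{i,j})_{EE}=\langle m_E,\Pi_jw_E\rangle=\tau_j(\alpha_{i,E}),\qquad\alpha_{i,E}\coloneqq m_Ew_E\in\rho^{-1}M .
\end{equation}
Here the product is taken in $L$. It is non-zero, since both factors are.

Let $D_i$ be the diagonal matrix whose entries form a positive right eigenvector of $B_i$. Then
\[
S_i\coloneqq\tau_1(\theta_i)^{-1}D_i^{-1}B_iD_i
\]
is non-negative with all row sums equal to $1$. Its spectral projectors $D_i^{-1}Q_{i,j}D_i$ have the same diagonal entries \eqref{eq:diag}. After passing to a further subsequence, $S_i$ converges to a non-negative matrix $S$ with characteristic polynomial
\[
(x-1)^2(x-\kappa_3)\dotsm(x-\kappa_n)\,x^{r-n}.
\]
By our assumption on $R$, each $\kappa_j$ is a simple root of this polynomial.

We first show that all conjugates of $\alpha_{i,E}$ stay bounded. Write the spectral projectors as integrals of the resolvent over small circles around the eigenvalues of $S$. We see that, for $j\geq3$, the $j$-th projector of $S_i$ converges to the projector $Q_j$ of $S$ for $\kappa_j$. In the same way, the sum of the first two projectors converges. Hence the numbers $\tau_j(\alpha_{i,E})$ for $j\geq3$ and $\tau_1(\alpha_{i,E})+\tau_2(\alpha_{i,E})$ are bounded. The projector $Q_{i,1}$ has trace $1$ and, by the Perron--Frobenius theorem, positive entries. Thus $0<\tau_1(\alpha_{i,E})\leq1$, and $\tau_2(\alpha_{i,E})$ is bounded as well.

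Next we find a conjugate which tends to zero. The spectral radius $1$ of $S$ is a double eigenvalue, so $S$ is reducible. After renumbering, it is block triangular with two non-empty diagonal blocks. Since $\kappa_3$ is a simple eigenvalue of $S$, one of these blocks does not have it as an eigenvalue. The resolvent of that block is holomorphic at $\kappa_3$, so the corresponding diagonal block of $Q_3$ vanishes. For an index $E$ in this block we get $\tau_3(\alpha_{i,E})\to0$.

It follows that the norm of $\alpha_{i,E}$ tends to $0$, contradicting \eqref{eq:norm}.
\end{proof}

\subsection*{Degenerating sequences of units}

To obtain birational maps we need the $\theta_i$ to be units. We will use that, for $\theta\in L$, every number in the list $\tau_1(\theta),\dotsc,\tau_n(\theta)$ occurs with the same multiplicity $[L:\Q(\theta)]$.

\begin{lemma}\label{lem:units}
For a suitable numbering of the embeddings of $L$, there is a degenerating sequence of units.
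\end{lemma}

\begin{proof}
By Dirichlet's unit theorem, the vectors $(\log\tau_1(u),\dotsc,\log\tau_{n-1}(u))$, for $u$ a totally positive unit, form a lattice $\Lambda\subseteq\R^{n-1}$. Consider the projection
\[
\pi\colon\R^{n-1}\longrightarrow U\coloneqq\R^{n-1}/\R(1,\dotsc,1).
\]
It is injective on $\Lambda$. Indeed, since $n-1>n/2$, an element of $L$ with $n-1$ equal conjugates is rational, and the only positive rational unit is $1$. Thus $\pi(\Lambda)$ has rank $n-1>\dim U$ and is not discrete. Its closure $\Gamma$ therefore contains a line $\ell$. After renumbering $\tau_1,\dotsc,\tau_{n-1}$, we may assume that $\ell$ is not contained in the hyperplane $U_0=\{s_1=s_2\}$ of $U$.

The group $\Gamma$ spans $U$ and is preserved by the projection onto $U_0$ along $\ell$. Hence $\Gamma\cap U_0$ contains a lattice of $U_0$, and so it contains a point $z$ whose coordinates satisfy
\[
z_1=z_2>z_3>\dotsb>z_{n-1}.
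\]
For $n=3$ this just means $z=0$. Choose $a_i\in\Lambda$ with $\pi(a_i)\to z$. Since $\pi(\Lambda)$ is not discrete, there are distinct $b_i\in\Lambda$ with $\pi(b_i)\to0$. They leave every bounded set, so after changing signs all their coordinates tend to $+\infty$. Replacing $(b_i)$ by a subsequence, we may assume the same for $a_i+b_i$.

Let $\theta_i$ be the unit given by $a_i+b_i$. Its norm is $1$, so $\tau_n(\theta_i)\to0$. The ratios $\tau_j(\theta_i)/\tau_1(\theta_i)$ tend to $\exp(z_j-z_1)$ for $j<n$ and to $0$ for $j=n$. For large $i$ the value $\tau_n(\theta_i)$ occurs only once among the conjugates, so they are all distinct. After passing to a subsequence and possibly exchanging $\tau_1$ and $\tau_2$, the sequence is degenerating, with $\kappa_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose a totally real field of degree $n$ and a sequence $(\theta_i)$ as in Lemma \ref{lem:units}. The matrices $A_{\theta_i}$ have determinant $1$ and distinct positive eigenvalues. For each $1\leq j\leq k$, the sequence $(\theta_i^j)_i$ is degenerating of type $(\kappa_3^j,\dotsc,\kappa_n^j)$. We apply Proposition \ref{prop:degenerate} with $R=n$ to these $k$ sequences, and take $A=A_{\theta_i}$ with $i$ sufficiently large.
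\end{proof}

If the map is not required to be birational, we can exclude any prescribed number of boundary components.

\begin{cor}\label{cor:many}
Let $R\geq n\geq3$ and $k\geq1$. There is an integer matrix $A$ of size $n$ with distinct positive eigenvalues such that every model of index at most $k$ on which $f_A$ is stable has more than $R$ boundary components through some point.
\end{cor}

\begin{proof}
Fix $L$ and numbers $1>\kappa_3>\dotsb>\kappa_n>0$. Since $N$ is a lattice in $\R^n$, there are $\theta_i\in N$ at bounded distance from $i\,(1,1,\kappa_3,\dotsc,\kappa_n)$. For large $i$ they are totally positive and the third conjugate occurs only once, so all conjugates are distinct. After passing to a subsequence and possibly exchanging $\tau_1$ and $\tau_2$, Proposition \ref{prop:degenerate} applies.
\end{proof}

\begin{rem}\label{rem:two}
The bound $n\geq3$ is optimal. Let $n=2$ and suppose that $A$ has distinct positive eigenvalues. Choose a smooth two-dimensional cone which contains a leading eigenvector and meets the other eigenline only at the origin. In the coordinates given by the eigenlines, $A$ multiplies slopes by a number in $(0,1)$, so it maps this cone into itself. By Lemma \ref{lem:orthant}, the map $f_A$ is stable on $\PP^1\times\PP^1$.
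\end{rem}

\section{Birational maps with no smooth stable model}\label{sec:nosmooth}

In this section we prove Theorem \ref{thm:C}. By Theorem \ref{thm:A}(3) with $j=2$, a Perron matrix which admits a smooth stable model satisfies
\begin{equation}\label{eq:tr2}
\tr A^2\geq\tr A .
\end{equation}
A non-negative matrix with rational entries need not satisfy this inequality, even if its characteristic polynomial is integral. We find such a matrix among the sums of a scalar matrix and a companion matrix, a form which is familiar from the non-negative inverse eigenvalue problem (see \cite{LS}).

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $n\geq9$. For positive integers $a$ and $b$ with $b>a+9$, consider
\[
P(x)=x^n-3x^{n-1}+4x^{n-2}-ax^{n-3}-bx-1 ,
\]
and let $A\in\GL_n(\Z)$ be its companion matrix. On the unit circle, the term $bx$ is larger in absolute value than the sum of all the other terms. By Rouch\'e's theorem, $P$ has exactly one root in the closed unit disc. Every non-constant monic integer factor of $P$ has constant term $\pm1$ and hence a root in this disc. Therefore $P$ is irreducible.

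Now write
\[
P\left(y+\tfrac3n\right)=y^n-\sum_{j=0}^{n-1}c_jy^j .
\]
A direct computation gives
\[
c_{n-1}=0,\qquad c_{n-2}=-\binom n2\frac{9}{n^2}+\frac{9(n-1)}{n}-4=\frac{n-9}{2n}\geq0 .
\]
All coefficients of $(y+3/n)^{n-3}$ are positive, and the terms $-bx-1$ can only increase the $c_j$. Hence we can choose $a$, independently of $b$, such that $c_j>0$ for all $j\leq n-3$. Let $C$ be the companion matrix of $P(y+3/n)$. It is non-negative, and it is irreducible because $c_0>0$. Thus
\[
A'\coloneqq\tfrac3n\,\mathrm{id}+C
\]
is irreducible with positive diagonal, and hence primitive. Its characteristic polynomial is $P$. By the Perron--Frobenius theorem, $A$ is a Perron matrix.

Since $P$ is irreducible, $A$ and $A'$ are conjugate over $\Q$. By Lemma \ref{lem:orthant}, the map $f_A$ is stable on a toric model. On the other hand,
\[
\tr A=3,\qquad\tr A^2=3^2-2\cdot4=1 .
\]
This violates \eqref{eq:tr2}, so $f_A$ is not stable on any smooth model.

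For $n=9$ we may take $a=4$ and $b=14$. Indeed, for $h(x)=x^9-3x^8+4x^7-4x^6$ we have
\[
3^9\,h\left(\tfrac{t+1}{3}\right)=t^9-24t^6-270t^5-864t^4-1320t^3-1080t^2-459t-80 ,
\]
so $c_j>0$ for $j\leq6$. The resulting polynomial $x^9-3x^8+4x^7-4x^6-14x-1$ gives the map in the statement of the theorem.
\end{proof}

\begin{rem}
Smoothness entered only through the equality $\rho=1$. Hence the maps of Theorem \ref{thm:C} are not stable on any locally factorial model either.
\end{rem}

We close with the case which our results do not cover.

\begin{question}\label{q:open}
Is every monomial map with distinct positive eigenvalues stable on some smooth, not necessarily toric, model? By Corollary \ref{cor:many}, the number of boundary components through a point of such a model could not be bounded in terms of the dimension.
\end{question}

\begin{thebibliography}{BDJ20}

\bibitem[BDJ20]{BDJ} J.~P.~Bell, J.~Diller and M.~Jonsson, \emph{A transcendental dynamical degree}, Acta Math. 225 (2020).

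\bibitem[BH91]{BH} M.~Boyle and D.~Handelman, \emph{The spectra of nonnegative matrices via symbolic dynamics}, Ann. of Math. 133 (1991).

\bibitem[CLS11]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[DF01]{DF} J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. 123 (2001).

\bibitem[Fav03]{Fa} C.~Favre, \emph{Les applications monomiales en deux dimensions}, Michigan Math. J. 51 (2003).

\bibitem[FJ07]{FJ} C.~Favre and M.~Jonsson, \emph{Eigenvaluations}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem[FS95]{FS} J.~E.~Forn{\ae}ss and N.~Sibony, \emph{Complex dynamics in higher dimension II}, in: Modern methods in complex analysis, Ann. of Math. Stud. 137, Princeton Univ. Press, 1995.

\bibitem[HP07]{HP} B.~Hasselblatt and J.~Propp, \emph{Degree-growth of monomial maps}, Ergodic Theory Dynam. Systems 27 (2007).

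\bibitem[JW11]{JW} M.~Jonsson and E.~Wulcan, \emph{Stabilization of monomial maps}, Michigan Math. J. 60 (2011).

\bibitem[L\v{S}06]{LS} T.~J.~Laffey and H.~\v{S}migoc, \emph{Nonnegative realization of spectra having negative real parts}, Linear Algebra Appl. 416 (2006).

\bibitem[Lin12]{Lin} J.-L.~Lin, \emph{Algebraic stability and degree growth of monomial maps}, Math. Z. 271 (2012).

\bibitem[LW14]{LW} J.-L.~Lin and E.~Wulcan, \emph{Stabilization of monomial maps in higher codimension}, Ann. Inst. Fourier 64 (2014).

\bibitem[Lind84]{Lind} D.~A.~Lind, \emph{The entropies of topological Markov shifts and a related class of algebraic integers}, Ergodic Theory Dynam. Systems 4 (1984).

\bibitem[Ree89]{Re} D.~Rees, \emph{Izumi's theorem}, in: Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. 15, Springer, 1989.

\bibitem[Sen81]{Se} E.~Seneta, \emph{Non-negative matrices and Markov chains}, second edition, Springer, 1981.

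\bibitem[Yaz21]{Ya} M.~Yazdi, \emph{Lower bound for the Perron--Frobenius degrees of Perron numbers}, Ergodic Theory Dynam. Systems 41 (2021).

\end{thebibliography}
\end{document}
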